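\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{xthm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{rem}[prop]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\V}{\mathcal V}
\newcommand{\B}{\mathcal B}
\newcommand{\N}{\mathcal N}
\newcommand{\K}{\mathcal K}
\newcommand{\A}{\mathcal A}
\newcommand{\D}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\W}{\mathcal W}
\newcommand{\Hb}{\mathscr H_b}
\newcommand{\Hz}{\mathscr H_{(2)}}
\newcommand{\bH}{\mathbf H}
\newcommand{\Lc}{L^2_{\mathrm{cyl}}}
\newcommand{\sd}{\mathsf d}
\newcommand{\dK}{d_{\mathcal K}}
\newcommand{\tE}{\widetilde E}
\newcommand{\tC}{\widetilde C}
\newcommand{\eps}{\varepsilon}
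\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\Lie}{Lie}

\title{A Hodge-type theorem for arbitrary fibered cusp metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a Hodge-type theorem for manifolds with fibered cusp metrics, with no assumption on the fibration at infinity. The cross section may even be a tower of fibrations which collapse at different exponential rates, as it is for locally symmetric spaces of $\mathbb Q$-rank one. The coclosed harmonic forms with a boundary value at infinity form a finite dimensional complex, and this complex computes the de Rham cohomology. The classes which do not vanish at infinity are obtained from special values and residues of generalized eigenforms.
\end{abstract}

\maketitle

\section*{Introduction and Statement of Results}

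On a closed Riemannian manifold, de Rham cohomology is represented by a finite dimensional space of harmonic forms. On a noncompact manifold the coclosed harmonic forms still compute the cohomology \cite[\S2]{Ol}, but this statement gives no control at infinity and no finite dimensional space. For locally symmetric spaces of $\mathbb Q$-rank one, Harder \cite{Ha} obtained both by means of Eisenstein series. Franke \cite{Fr} showed that automorphic forms compute the cohomology of arithmetic groups of any rank.

Following a suggestion of W.~M\"uller, J.~M\"uller \cite{Mu} carried Harder's method over to manifolds $X$ with an end $Z=[0,\infty)\times M$, where $M\to B$ is a Riemannian submersion with fiber $F$ and the metric is $du^2+g^B+e^{-2u}g^F$. His theorem needs two hypotheses:
\begin{itemize}
\item[(A)] the horizontal distribution is integrable;
\item[(B)] the horizontal part of the codifferential preserves fiber-harmonic forms.
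\end{itemize}
Together they allow separation of variables on $Z$. Condition (A) already excludes the Hopf fibration, and the single rate of collapse excludes complex hyperbolic cusps.

Restrictions of this kind persist in later work. The operator $d+\delta$ is understood for a general single fibration. Vaillant \cite{Va} continued its resolvent near zero, and Hausel, Hunsicker and Mazzeo \cite{HHM} identified its $L^2$-kernel. For the Laplacian, the Fredholm theorem of Grieser and Hunsicker \cite{GH2} assumes a condition of type (B). Hunsicker's extended Hodge theorem \cite{Hu} concerns admissible perturbations of geometrically flat metrics. A calculus for two rates of collapse was constructed in \cite{GH1}.

We remove (A) and (B), and we allow any number of rates. Let $M=M_m\to\dots\to M_0=B$ be a tower of fiber bundles. We consider metrics which on $Z$ have the form
\[
du^2+\sum_{j=0}^m e^{-2c_ju}g_j,\qquad 0=c_0<c_1<\dots<c_m,
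\]
up to decaying terms (Definition \ref{def:metric}). We say that a form \emph{has a boundary value} if, in the product metric of $Z$, it converges uniformly to a form on $M$ as $u\to\infty$. Put
\[
\Hb(X)=\{\omega\in\Omega(X)\mid \delta\omega=0,\ \Delta\omega=0,\ \omega\text{ has a boundary value}\}.
\]

The boundary values are parametrized by a finite dimensional complex $(\K,\dK)$ which computes $H^*(M)$. It is graded by degree and by a real \emph{weight} $k$. For $m=1$ and $c_1=1$, $\K$ is the space of harmonic forms on $B$ with values in the fiber-harmonic forms, and the weight is the fiber degree minus $\frac12\dim F$. Each $\phi\in\K$ determines a generalized eigenform $E(s,\phi)$ with eigenvalue $-s^2$. For weights $k\ge0$ it is regular at $s=0$. For $k<0$ it has a residue $\tE(\phi)$. In weight zero the scattering matrix at $s=0$ is a reflection, with fixed space $\K_0^+$. Let $\Hz(X)$ be the space of $L^2$-harmonic forms.

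\begin{xthm}\label{thm1}
Let $X$ be a manifold with fibered cusp metric in the sense of Definition \ref{def:metric}. Then $\Hb(X)$ is a finite dimensional subcomplex of $\Omega(X)$, and the inclusion induces isomorphisms
\[
H^p(\Hb(X),d)\cong H^p(X).
\]
The elements of $\Hb(X)$ converge to their boundary values exponentially, with all derivatives, and
\[
\Hb(X)=\Hz(X)\oplus E(0,\K_0^+\oplus\K_{>0}).
\]
\end{xthm}

In particular, every class has a closed and coclosed representative which extends continuously to the boundary at infinity. This growth condition is optimal: a closed form with boundary value zero restricts to zero in $H^*(M)$.

Let $r:H^p(X)\to H^p(M)$ be the restriction map. Its kernel is $H^p_!(X)=\im(H_c^p(X)\to H^p(X))$, and we denote its image by $R^p$. The $\phi\in\K_{<0}$ with square integrable residue form an explicit subspace $\cL$. Define $\tC$ on $\cL$ by $\langle\tC\phi,\psi\rangle=(\tE\phi,\tE\psi)$.

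\begin{xthm}\label{thm2}
Let $\A=\im\tC\oplus\K_0^+\oplus *_M\ker\tC$. Define $\Xi=\tE$ on the first summand and $\Xi=E(0,\cdot)$ on the other two. The forms $\Xi(\phi)$ are closed and belong to $\Hb(X)$, and $R^p=r[\Xi(\A^p)]$. If $\A_0$ is the orthogonal complement in $\A$ of the kernel of $\phi\mapsto r[\Xi(\phi)]$, then $\A_0^p\cong R^p$ and
\[
H^p(X)=H_!^p(X)\oplus[\Xi(\A_0^p)].
\]
If $\dK=0$, then $\A_0=\A$.
\end{xthm}

This extends the main result of \cite{Mu}, where $\dK=0$. Two new phenomena appear when $\dK\ne0$. A residue need not be square integrable, and a nonzero square integrable residue can restrict to zero in $H^*(M)$ (Remark \ref{rem:ex}). For $m=0$ we recover the theory of cylindrical ends \cite{APS,MS}. We treat only trivial coefficients, and we continue the resolvent only to a neighbourhood of zero.

The paper is organized as follows. Section 1 replaces fiber-harmonic forms by a subcomplex of $\Omega(M)$ which exists for every tower (\textbf{Proposition \ref{prop:red}}). This is a homological perturbation argument in the manner of Rumin \cite{Ru}, applied along the Hodge-theoretic spectral sequence of Mazzeo--Melrose \cite{MM} and Forman \cite{Fo}. The operators involved lose derivatives. In Section 2 we compensate for this by a fractional estimate which is uniform along the end (\textbf{Lemma \ref{lem:frac}}). We then continue the resolvent, construct the generalized eigenforms, and show that no logarithmic terms obstruct their boundary values (\textbf{Propositions \ref{prop:bv}} and \textbf{\ref{prop:zero}}). Section 3 proves the theorems, using the duality idea of \cite{Ha,Mu}, and ends with a signature formula.

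\section{Manifolds with fibered cusp metrics}

\subsection{The metrics}
Let $M=M_m\to\dots\to M_0=B$, $m\ge0$, be a tower of fiber bundles of closed manifolds. Put $T_0=TB$, and let $T_j$ be the vertical tangent bundle of $M_j\to M_{j-1}$. Let $f_j$ be the rank of $T_j$, and let $g_j$ be a metric on it. A choice of horizontal distributions gives $TM=T_0\oplus\dots\oplus T_m$ and the metric $g^M=\sum g_j$. On $Z=[0,\infty)\times M$ we call $du^2+g^M$ the \emph{product metric}. A tensor \emph{decays} if, for some $\gamma>0$, it is $O(e^{-\gamma u})$ with all derivatives in the product metric.

\begin{defn}\label{def:metric}
An oriented Riemannian manifold $X=X_0\cup_MZ$ with $X_0$ compact has a \emph{fibered cusp metric} if on $Z$
\[
g=du^2+\sum_{j=0}^me^{-2c_ju}(g_j+q_j),\qquad 0=c_0<c_1<\dots<c_m .
\]
Here the $q_j$ are decaying symmetric $2$-tensors on $Z$ with $q_j(T_i,\cdot)=0$ for $i>j$. Different components of $M$ may carry different towers and rates.
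\end{defn}

The case $m=1$, $c_1=1$, $q_j=0$ is that of \cite{Mu}. The terms $q_j$ allow the metrics $g_j$ and the horizontal distributions to depend smoothly on $e^{-u}$. The cusps of $\mathbb Q$-rank one quotients by neat arithmetic groups occur with $m\le2$.

A form containing $p_j$ covectors from $T_j^*$, and possibly $du$, has \emph{weight} $\sum c_j(p_j-f_j/2)$. Let $\kappa$ be multiplication by the weight, and let $\omega^{[k]}$ be the component of weight $k$. The star operator $*_M$ changes the sign of the weight. An operator \emph{has weight $\le a$} if it raises weights by at most $a$. It is \emph{lowering} if it strictly lowers them.

Orient $Z$ by $du\wedge\mathrm{vol}_M$. The star operators of $g$ and of the product metric are related by
\[
*=*_{\rm cyl}\,e^{2\kappa u}\,\Gamma ,
\]
where $\Gamma=1$ if all $q_j$ vanish. Let $g'$ be the metric with $q_j=0$. The condition on the $q_j$ implies that the endomorphism $g'^{-1}g-1$ decays. Hence $\Gamma^{\pm1}-1$ and $\grad u-\partial_u$ decay. Since $e^{2\kappa u}\Gamma$ is symmetric in the product metric,
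\begin{equation}\label{eq:Gamma}
\text{both }\ \Gamma^{\pm1}-1\ \text{ and }\ e^{2\kappa u}(\Gamma^{\pm1}-1)e^{-2\kappa u}\ \text{ decay.}
\end{equation}

A vector field of \emph{level $j$} is the lift to $M$ of a section of $T_j$ over $M_j$. These fields span $TM$. Their flows preserve all the subbundles $T_i\oplus\dots\oplus T_m$. Therefore pullback by such a flow, and the Lie derivative along such a field, have weight $\le0$.

\subsection{Reduction of the de Rham complex of $M$}
An operator on $\Omega(M)$ has \emph{finite order} if it acts on all Sobolev spaces with a fixed loss of derivatives. A \emph{reduction} consists of an orthogonal decomposition $\Omega(M)=\V\oplus\B\oplus\N$, compatible with degree and weight, and an operator $h$ of degree $-1$. We require that $h$ and the projections $\Pi,\Pi_\B,\Pi_\N$ have finite order, and that
\begin{itemize}
\item[(R1)] $h=\Pi_\N h\Pi_\B$, \ $hd\,\Pi_\N=\Pi_\N$, \ $\Pi_\B\, dh=\Pi_\B$;
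\item[(R2)] $h$, $dh-\Pi_\B$ and $hd-\Pi_\N$ are lowering;
\item[(R3)] $*_M\V=\V$ and $*_M\B=\N$.
\end{itemize}
Put $P=1-dh-hd$. By (R1) we have $h^2=0$ and $hdh=h$. So $P$ is a projection which commutes with $d$, and
\[
hP=0,\qquad P\Pi_\N=\Pi_\B P=0,\qquad P\Pi P=P,\qquad Py-y\in\N\quad(y\in\V).
\]
Thus $\sd=\Pi dP$ is a differential on $\V$, and $P:(\V,\sd)\to(\Omega(M),d)$ is a chain homotopy equivalence. By (R2), $P-\Pi$ is lowering. By (R3), $\N$ annihilates $\V\oplus\N$ in the wedge pairing. With Stokes' theorem this gives, for $y,z\in\V$,
\begin{equation}\label{eq:pair}
\int_MPy\wedge Pz=\int_My\wedge z,\qquad \int_M\sd y\wedge z=\pm\int_My\wedge\sd z .
\end{equation}

\begin{lem}\label{lem:step}
Suppose that $\sd$ has weight $\le\rho$, where $\rho\ge0$, and let $\partial$ be its part of weight $\rho$. Suppose that there is a Hodge decomposition $\V=\V'\oplus\im\partial\oplus\im\partial^*$ whose Green operator $G$ has finite order. Then there is a reduction $(\V',\B\oplus\im\partial,\N\oplus\im\partial^*,h')$ whose differential has weight $<\rho$. The only exception is that for $\rho=0$ the operator $h'$ merely has weight $\le0$.
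\end{lem}

\begin{proof}
By \eqref{eq:pair}, $\partial^*=\pm*_M\partial*_M$, which gives (R3). Let $\Pi_1$ be the projection onto $\im\partial$. The operator
\[
h_1=\big(1+\partial^*G(\sd-\partial)\big)^{-1}\partial^*G
\]
is given by a finite Neumann series, because $\partial^*G(\sd-\partial)$ is lowering. It vanishes on $\V'\oplus\im\partial^*$ and inverts $\Pi_1\sd:\im\partial^*\to\im\partial$. It has weight $\le-\rho$, with top part $\partial^*G$. Put $h'=h+Ph_1\Pi P$. Then
\[
dh'=dh+P\sd h_1\Pi P,\qquad h'd=hd+Ph_1\sd\,\Pi P,
\]
and (R2) follows. The operator $h'$ has the range and kernel required in (R1). Further, $h'd$ is the identity on $\N$, and it maps $y\in\im\partial^*$ to $hdy+Py=y$. Also $\Pi_\B dh'=\Pi_\B$ and $\Pi_1dh'=\Pi_1(dh+P)=\Pi_1$. This proves (R1). Finally $dP'=P(\sd-\sd h_1\sd)\Pi P$, and its part of weight $\rho$ is $\partial-\partial\partial^*G\partial=0$.
\end{proof}

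\begin{prop}\label{prop:red}
There is a reduction with the following properties. The space $\V$ is the space of smooth sections of a vector bundle of finite rank over $B$. The differential $\sd$ has weight $\le0$, and its part $\partial$ of weight zero is an elliptic complex of first order on $B$.
\end{prop}

\begin{proof}
Let $\mathcal O_j$ be the algebra generated by exterior multiplication with forms from $M_j$, and by the adjoints of these operators. Let $\rho$ run downwards through the finite set consisting of the $c_j$ and the nonnegative differences of weights. Let $j$ be the largest index with $c_j\le\rho$. We construct inductively a reduction such that
\begin{itemize}
\item $\sd$ has weight $\le\rho$, and $\Pi$ commutes with $\mathcal O_j$;
\item $\Pi$ is a smooth family of projections of finite rank along the fibers of $M\to M_j$, so that $\V$ is the space of sections of a vector bundle $H\to M_j$.
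\end{itemize}
At the start we take $\V=\Omega(M)$ and $h=0$.

Let $\partial$ be the part of $\sd$ of weight $\rho$. For graded commutators we have $[\sd,\Pi PAP\Pi]=\Pi P[d,A]P\Pi$. Suppose that $A$ has weight $\le a$ and that $[d,A]$ has weight $\le a+\rho$. Comparing top parts gives
\[
[\partial,\Pi A_a\Pi]=\Pi\,[d,A]_{a+\rho}\,\Pi ,
\]
where subscripts denote homogeneous parts. Let $i\le j$, let $\varphi\in C^\infty(M_i)$, and let $Y$ be a vector field of level $i$. Write $d_i\varphi$ for the $T_i^*$-component of $d\varphi$. We apply the formula to $A=\varphi$, $d\varphi\wedge$, $\iota_Y$ and $\Lie_Y$. This gives:
\begin{enumerate}
\item if $c_i<\rho$, then $\partial$ has vanishing graded commutator with $\varphi$, $d_i\varphi\wedge$ and $\iota_Y$;
\item if $c_i=\rho$, then $[\partial,\varphi]=d_i\varphi\wedge$;
\item $\partial$ commutes with $\nabla_Y=\Pi(\Lie_Y)_0\Pi$.
\end{enumerate}

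If $\rho>c_j$, put $j'=j$. By (1), $\partial$ is then an endomorphism of $H$. If $\rho=c_j$, put $j'=j-1$. By (2), $\partial$ is then a differential operator of first order along the fibers of $M_j\to M_{j'}$, with symbol $\xi\wedge$. Here $M_{-1}$ is a point. The symbol sequence is exact, because $H$ is also stable under contraction with $\xi$. For $\rho=0$ this is the assertion.

Let $\rho>0$. In both cases $\partial$ is a family of complexes with finite dimensional cohomology, parametrized by $M_{j'}$. We have $[\nabla_Y,\varphi]=Y\varphi$ for $\varphi\in C^\infty(M_j)$, so $\nabla_Y$ generates a flow of automorphisms of $H$. By (3), these flows, for $Y$ of level $\le j'$, identify the complexes over nearby points of $M_{j'}$. Hence the dimension of the cohomology is locally constant. The harmonic projections and Green operators therefore form smooth families, and they have finite order. The operators in (1) with $i\le j'$ generate $\mathcal O_{j'}$, which is closed under adjoints. So the harmonic projection commutes with $\mathcal O_{j'}$. Lemma \ref{lem:step} completes the induction step.
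\end{proof}

We fix this reduction from now on. Put $\Box=\partial\partial^*+\partial^*\partial$ and $\K=\ker\Box$, with weight spaces $\K_k$. For $m=1$, $\V$ consists of the fiber-harmonic forms and $\partial$ is the Gauss--Manin differential.

One more application of Lemma \ref{lem:step}, with $\rho=0$, gives a lowering differential $\dK$ on $\K$ and a chain homotopy equivalence
\[
(\K,\dK)\to(\Omega(M),d),\qquad\phi\mapsto\hat\phi=P'\phi .
\]
We shall use the following consequences of the construction.
\begin{itemize}
\item[(K1)] For $\phi\in\K_k$ the form $\hat\phi-\phi$ has weights $<k$. Moreover $*_M\K_k=\K_{-k}$, and \eqref{eq:pair} holds for $P'$ and $\dK$.
\item[(K2)] $\hat\phi=Py$, where $y$ is the unique element of $\phi+\im\partial^*$ with $\partial^*\sd y=0$.
\item[(K3)] If $\alpha\in\Omega(M)$ and $d\alpha\in\hat\K$, then $\alpha=P'\alpha+dh'\alpha\in\hat\K+d\Omega(M)$.
\end{itemize}

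\section{Spectral Theory}

\subsection{The model operator}
Let $\chi(u)$ vanish on $X_0$ and for $u\le1$, and equal $1$ for $u\ge2$. Let $\bH^t$ be the Sobolev spaces of $\R\times M$ in the product metric, and let $\Lc$ be the corresponding $L^2$-space on $Z$. We write $\omega\in\cS_\tau$ if $\chi\omega\in e^{\tau u}\bH^t$ for all $t$, and $\omega\in\W_\tau$ if this holds for some real $t$. We use interpolation in the pair $(\tau,t)$ freely. It gives, for instance,
\begin{equation}\label{eq:interp}
\cS_\tau\cap\W_{\tau'}\subset\cS_{\tau''}\qquad(\tau''>\tau').
\end{equation}

Operators on $\Omega(M)$ are extended to $Z$ so that even operators commute, and odd operators anticommute, with $du\wedge$. The differentials $d$ and $\sd$ also acquire the term $du\wedge\partial_u$. Then (R1), (R2) and $P=1-dh-hd$ remain valid. On forms with values in $\V$ define
\begin{gather*}
\hat d=du\wedge\partial_u+\partial,\qquad
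\hat\delta(\alpha+du\wedge\beta)=\partial^*\alpha-(\partial_u+2\kappa)\beta-du\wedge\partial^*\beta,\\
\hat\Delta=(\hat d+\hat\delta)^2=-\partial_u^2-2\kappa\partial_u+\Box .
\end{gather*}
The operator $\sd-\hat d$ is lowering.

Let $s\ge0$, and let $\psi\in\V$ have weight $k$ and satisfy $\Box\psi=\nu\psi$. The forms
\[
e^{\mu u}\psi,\quad e^{\mu u}du\wedge\psi,\qquad\mu=-k\pm\sqrt{k^2+\nu+s^2},
\]
are annihilated by $\hat\Delta+s^2$. If $k=\nu=s=0$, so are $u\psi$ and $u\,du\wedge\psi$. We call these forms \emph{elementary solutions}, with \emph{exponent} $\mu$ and \emph{rate} $\mu+k$. The Fourier transform in $u$ gives the following standard fact, which may be applied to each weight separately.
\begin{itemize}
\item[(F)] If $\tau$ is not an exponent, then $\hat\Delta+s^2:e^{\tau u}\bH^{t+2}\to e^{\tau u}\bH^t$ is invertible on $\V$-valued forms, for all $t$. Where both are defined, the inverses for two values of $\tau$ differ by a finite sum of elementary solutions with exponents between these values.
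\end{itemize}

An operator on $Z$ which is local in $u$ is \emph{small} if, for some $\gamma>0$ and $n$, it maps $e^{\tau u}\bH^t$ boundedly to $e^{(\tau-\gamma)u}\bH^{t-n}$ for all $\tau$ and $t$. We write $A\equiv A'$ if $A-A'$ is small, and $A\approx A'$ if $e^{\kappa u}(A-A')e^{-\kappa u}$ is small. By (R2),
\begin{equation}\label{eq:rel1}
h\approx0,\qquad hd\approx\Pi_\N,\qquad P\approx\Pi,\qquad Pd\approx\hat d\,\Pi .
\end{equation}
The formal adjoint of $A$ in the metric $g$ is $A^\dagger=\Gamma^{-1}e^{-2\kappa u}A^*e^{2\kappa u}\Gamma$, where $A^*$ is the adjoint in the product metric. If $A$ is translation invariant, lowering and of finite order, then \eqref{eq:Gamma} shows $A^\dagger\equiv0$ and $A^\dagger\approx0$. Hence, with $\sim$ standing for either relation,
\begin{equation}\label{eq:rel2}
h^\dagger\sim0,\quad h^\dagger\delta\sim\Pi_\B,\quad\delta h^\dagger\sim\Pi_\N,\quad P^\dagger\sim\Pi,\quad P^\dagger\delta=\delta P^\dagger\sim\hat\delta\,\Pi .
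\end{equation}
We fix a number $\gamma>0$ which serves in \eqref{eq:Gamma}, \eqref{eq:rel1} and \eqref{eq:rel2}. We then fix $\eps>0$ such that $2\eps$ is less than $\gamma$, less than every nonzero $|k|$, and less than every nonzero $\sqrt{k^2+\nu}$.

\subsection{Estimates on the end}
Extend $u$ smoothly to $X$, and put
\[
L^2_\tau=e^{\tau u}L^2\Omega(X),\qquad\D_\tau=\{\omega\in L^2_\tau\mid\Delta\omega\in L^2_\tau\},
\]
the latter with the graph norm. The manifold $X$ is complete and $|du|$ is bounded. So the usual cutoff argument shows that $d$, $\delta$, $d\delta$ and $\delta d$ are bounded from $\D_\tau$ to $L^2_\tau$.

\begin{lem}\label{lem:frac}
The map $\omega\mapsto e^{(\kappa-\tau)u}\chi\omega$ is bounded from $\D_\tau$ to $\bH^{1/3}$.
\end{lem}

\begin{proof}
By density it suffices to bound the $\bH^{1/3}$-norm of $v=e^{\kappa u}\omega$ by $N=\|\omega\|+\|d\omega\|+\|\delta\omega\|$, for smooth $\omega$ with compact support in $\{u>1/2\}$. Let $Y$ be $\partial_u$ or a field of some level, and let $\Phi_t$ be its flow. Embed the form bundle in a trivial bundle. Since $\Phi_t^*$ has weight $\le0$, we have $e^{\kappa u}\Phi_t^*\omega=(1+O(t))\,v\circ\Phi_t$, uniformly on $Z$. With \eqref{eq:Gamma} this gives $\|\Phi_t^*\omega\|^2\le(1+C|t|)\|\omega\|^2$.

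By Cartan's formula, $\Phi_t^*\omega-\omega=dK\omega+Kd\omega$, where $K=\int_0^t\Phi_{t'}^*\iota_Y\,dt'$ has norm $O(t)$. Therefore
\[
\|\Phi_t^*\omega-\omega\|^2=\|\Phi_t^*\omega\|^2-\|\omega\|^2-2(K\omega,\delta\omega)-2(Kd\omega,\omega)\le C|t|N^2 .
\]
It follows that $\|v\circ\Phi_t-v\|_{\Lc}\le C|t|^{1/2}N$ for small $t$. Finitely many fields $Y$ span every tangent space. Composing their flows gives the same bound for all small translations in local coordinates. This bounds the $\bH^t$-norm of $v$ for every $t<1/2$.
\end{proof}

\begin{lem}\label{lem:model}
There is an $n$ such that, for all $\tau$, the maps which send $\omega$ to
\[
(1-\Pi)\chi\omega,\qquad\hat d\,\Pi\chi\omega-\Pi\chi d\omega,\qquad\hat\delta\,\Pi\chi\omega-\Pi\chi\delta\omega,\qquad A\omega:=\hat\Delta\Pi\chi\omega-\Pi\chi\Delta\omega
\]
are bounded from $\D_\tau$ to $e^{(\tau-\gamma-\kappa)u}\bH^{-n}$.
\end{lem}

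\begin{proof}
Commutators with $\chi$ have compact support. We have
\begin{align*}
(1-\Pi)\omega&=h(d\omega)+h^\dagger(\delta\omega)+(\Pi_\N-hd)\omega+(\Pi_\B-h^\dagger\delta)\omega,\\
\hat d\,\Pi\omega-\Pi d\omega&=(\hat d\,\Pi-Pd)\omega+(P-\Pi)d\omega,
\end{align*}
and a similar identity for $\delta$. So \eqref{eq:rel1} and \eqref{eq:rel2} give the first three claims, using only that $\omega,d\omega,\delta\omega\in L^2_\tau$. Applying them also to $d\omega$ and $\delta\omega$ gives the last.
\end{proof}

A \emph{leading term} of $\omega$ is a nonzero finite sum $y$ of elementary solutions of one rate $\sigma$, such that $\omega-\chi y\in L^2_{\sigma'}$ for some $\sigma'<\sigma$.

\begin{lem}\label{lem:lead}
Let $s\ge0$ and $(\Delta+s^2)\omega=0$, with $\omega\in L^2_\tau$ for some $\tau$. If $\omega\notin L^2_\sigma$, then $\omega$ has a leading term of rate $\ge\sigma$.
\end{lem}

\begin{proof}
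We may assume that $\tau$ is not a rate. Choose $\tau'\in(\tau-\gamma,\tau-\gamma/2)$ which is not a rate either. By Lemma \ref{lem:model} and (F), there is a finite sum $y$ of elementary solutions with rates in $(\tau',\tau)$ such that $\chi(\omega-y)\in e^{(\tau'-\kappa)u}\bH^{-n}$. Interpolation with Lemma \ref{lem:frac} gives $\omega-\chi y\in L^2_{\tau-\gamma'}$, where $\gamma'>0$ is independent of $\tau$.

If $y$ contains a rate greater than $\tau-\gamma'$, its terms of largest rate form a leading term. This rate is at least $\sigma$, because $\omega\notin L^2_\sigma$. Otherwise $\omega\in L^2_{\tau-\gamma'/2}$, and we repeat the argument. The process stops because $\omega\notin L^2_\sigma$.
\end{proof}

In particular $\Hz(X)\subset L^2_{-\eps}$.

\subsection{Analytic continuation of the resolvent}
Let $Q$ be the orthogonal projection of $\Omega(M)$ onto $\K_0$, extended to $Z$. Forms are complexified when $s$ is complex.

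\begin{prop}\label{prop:res}
The space $\Hz(X)$ is finite dimensional. The resolvent $(\Delta+s^2)^{-1}$, $s>0$, extends to a meromorphic family $L^2_{-\eps}\to\D_\eps$ near $s=0$. If $F(s)$ and $v(s)=(\Delta+s^2)^{-1}F(s)$ are holomorphic at $0$, then
\begin{equation}\label{eq:out}
Qv(s)\in e^{-su}t(s)+\W_{-\eps},\qquad t(s)\in\K_0\oplus du\wedge\K_0,
\end{equation}
and both terms are holomorphic at $0$.
\end{prop}

\begin{proof}
Apply Lemma \ref{lem:model} with $\tau=\eps+\gamma$, and then (F). This bounds $\chi\omega$ in $e^{(\eps-\kappa)u}\bH^{-n}$ by $\|\Delta\omega\|_{L^2_\eps}+\|\omega\|_{L^2_{\eps+\gamma}}$. Interpolation with Lemma \ref{lem:frac} gives
\[
\|\omega\|_{\D_\eps}\le C\big(\|\Delta\omega\|_{L^2_\eps}+\|\omega\|_{L^2_{\eps+\gamma}}\big),\qquad\omega\in\D_\eps .
\]
The inclusion $\D_\eps\to L^2_{\eps+\gamma}$ is compact. So $\Delta:\D_\eps\to L^2_\eps$ has closed range and finite dimensional kernel.

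Let $|s|<\eps$, and let $\omega\in\D_\eps$ satisfy $F=(\Delta+s^2)\omega\in L^2_{-\eps}$. Then
\[
z:=(-\partial_u^2+s^2)Q\chi\omega=Q\chi F+QA\omega\in e^{-\eps u}\bH^{-n}.
\]
With $\ell_s(z)=\int e^{-su}z\,du$ we get
\begin{equation}\label{eq:voc}
Q\chi\omega=\frac{e^{-su}\ell_{-s}(z)-e^{su}\ell_s(z)}{2s}+\int_u^\infty\frac{\sinh s(u-u')}{s}\,z(u')\,du' .
\end{equation}
The integral lies in $\W_{-\eps}$ and is holomorphic in $s$.

Consider the holomorphic family $N(s)\omega=((\Delta+s^2)\omega,\ \ell_s(QA\omega))$ on $\D_\eps$. For $0<s<\eps$ the only rate in $[0,\eps]$ is $s$, and it belongs to the image of $Q$. So if $N(s)\omega=0$, then \eqref{eq:voc} and Lemma \ref{lem:lead} give $\omega\in L^2$, and hence $\omega=0$. Thus $N(\bar s)^*N(s)$ is a holomorphic Fredholm family near $0$, invertible for small $s>0$. By the analytic Fredholm theorem, $N(s)$ has a meromorphic left inverse.

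For $s>0$ the form $\omega=(\Delta+s^2)^{-1}F$ is square integrable, so $\ell_s(z)=0$. This means $N(s)\omega=(F,-\ell_s(Q\chi F))$, which gives the continuation. The identity $\ell_s(z)=0$ persists under continuation, and \eqref{eq:out} follows from \eqref{eq:voc}.
\end{proof}

\subsection{Generalized eigenforms}
Put $\mu_k(s)=-k+\sqrt{k^2+s^2}$. For $k\ge0$ this function is holomorphic near $s=0$ and vanishes there, with $\mu_0(s)=s$. For $s>0$,
\begin{equation}\label{eq:mu}
\mu_k>\max(0,-k),\qquad\mu_{-k}=\mu_k+2k,\qquad0<\mu_l-\mu_k<2(k-l)\quad(l<k).
\end{equation}

Let $\phi\in\K_k$ with $k\ge0$. For small $\mu$ there is a unique $\phi_\mu\in\phi+\im\partial^*$ with
\begin{equation}\label{eq:phimu}
\partial^*\sd\phi_\mu+2\mu(k-\kappa)\phi_\mu=0 .
\end{equation}
Indeed, on $\im\partial^*$ the operator in \eqref{eq:phimu} is the invertible operator $\Box+2\mu(k-\kappa)$ plus a lowering one. The solution is holomorphic in $\mu$. The forms $\phi_\mu-\phi$ and $\sd\phi_\mu$ have weights $<k$. By (K2), $P\phi_0=\hat\phi$.

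\begin{lem}\label{lem:approx}
Let $\phi\in\K_k$ have degree $p$, with $k\ge0$, and put $\mu=\mu_k(s)$. There are $\tau_0>0$ and $p$-forms $E_0(s)$ on $X$, for $s$ near $0$, such that
\[
E_0(s)-e^{\mu u}P\phi_\mu\in\cS_{-\tau_0},\qquad\delta E_0(s)\in\cS_{-\tau_0},\qquad F(s):=(\Delta+s^2)E_0(s)\in L^2_{-\eps}.
\]
These three families are holomorphic with values in the indicated spaces.
\end{lem}

\begin{proof}
Put $J=1-h^\dagger\delta$. By \eqref{eq:rel2}, $J\equiv1-\Pi_\B$ and $\delta J=\delta P^\dagger\equiv\hat\delta\Pi$. We work with pairs $V=(v_0,v_1)$ of forms on $Z$ and with the operator
\[
\mathbb L=d+\delta-\Lambda,\qquad\Lambda(v_0,v_1)=(v_1,-s^2v_0).
\]
Note that $\Lambda^2=-s^2$, and that $d$ preserves every $\cS_\tau$.

\emph{The first approximation.} Let $y_0=e^{\mu u}\phi_\mu$ and $y_1=\sd y_0$. Since $\partial^*\phi_\mu=0$ and $s^2=\mu(\mu+2k)$, equation \eqref{eq:phimu} gives
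\[
\hat\delta y_0=0,\qquad\hat\delta y_1=e^{\mu u}\big(\partial^*\sd\phi_\mu-\mu(\mu+2\kappa)\phi_\mu\big)=-s^2y_0 .
\]
Put $v_0=JPy_0$ and $v_1=JPy_1-s^2h^\dagger Py_0$. Choose $\tau_0\in(0,\gamma/2)$ such that $-\tau_0$ is not an exponent for $s=0$. For small $s$ we have, modulo $\cS_{-\tau_0}$,
\[
v_0=Py_0,\quad v_1=Py_1=dv_0,\quad dv_1=0,\quad\delta v_0=0,\quad\delta v_1=-s^2(y_0+\Pi_\N Py_0)=-s^2v_0 .
\]
Hence $\mathbb LV\in\cS_{-\tau_0}$.

\emph{Removing the error.} Let $U\in\cS_\tau$ be a pair, where $\tau$ is not an exponent for $s=0$. For small $s$ put
\[
y=(\hat d+\hat\delta+\Lambda)(\hat\Delta+s^2)^{-1}\Pi\chi U,\qquad V'=J(Py+hU)+h^\dagger U .
\]
Then $(\hat d+\hat\delta-\Lambda)y=\Pi U$ near infinity. Modulo $\cS_{\tau-\gamma}$ we have $V'=Py+hU$ and $\delta V'=\hat\delta y+\Pi_\N U$. Therefore, modulo $\cS_{\tau-\gamma}$,
\[
\mathbb LV'-U=(dP-\hat d)y+(dh-\Pi_\B)U-\Lambda(Py-y+hU).
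\]
The right side is a lowering operator applied to $U$. If we repeat the correction as many times as there are weights, the error lies in $\cS_{\tau-\gamma}$.

Given $N$, finitely many such steps produce $V''\in\cS_{-\tau_0}$, holomorphic near $s=0$, with $\mathbb L(V+V'')\in\cS_{-N}$. Let $w$ be the first entry of $V+V''$. For large $N$ we have $(\Delta+s^2)\chi w\in L^2_{-\eps}$. Moreover $\delta w=(d+\delta)w-dw$ equals $v_1-dv_0=0$ modulo $\cS_{-\tau_0}$. We take for $E_0(s)$ the component of $\chi w$ of degree $p$.
\end{proof}

\begin{prop}\label{prop:E}
For small $s>0$ and $\phi\in\K$ there is a unique form $E(s,\phi)$ with
\[
(\Delta+s^2)E(s,\phi)=0,\qquad e^{-\mu_\kappa(s)u}E(s,\phi)-\phi\in\Lc .
\]
It is coclosed and extends meromorphically to a neighbourhood of $s=0$. If $\phi$ has degree $p$ and weight $k<0$, then
\begin{equation}\label{eq:fe}
\mu_{-k}(s)*E(s,\phi)=(-1)^p\,dE(s,*_M\phi).
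\end{equation}
\end{prop}

\begin{proof}
Suppose that $(\Delta+s^2)E=0$ and $e^{-\mu_\kappa u}E\in\Lc$. An elementary solution of weight $l$ and rate $\ge0$ has exponent $\ge\mu_l$, so it cannot occur in a leading term of $E$. By Lemma \ref{lem:lead}, $E\in L^2$, and hence $E=0$. This proves uniqueness.

For $\phi\in\K_k$ with $k\ge0$ put
\begin{equation}\label{eq:E}
E(s,\phi)=E_0(s)+v(s),\qquad v(s)=-(\Delta+s^2)^{-1}F(s).
\end{equation}
By \eqref{eq:mu}, the operator $e^{-\mu_\kappa u}$ maps the following forms into $\Lc$: decaying forms, forms in $L^2\Omega(X)$, and forms $e^{\mu_ku}\psi$ with $\psi$ of weight $<k$ and independent of $u$. Hence $E$ has the required behaviour. For the same reason
\[
e^{-\mu_\kappa u}\delta E\in\Lc,\qquad e^{-\mu_\kappa u}dE-\mu_k\,du\wedge\phi\in\Lc .
\]
Uniqueness gives $\delta E=0$.

For $k<0$ we define $E$ by \eqref{eq:fe}. It is a coclosed eigenform. By \eqref{eq:mu} we have $e^{-\mu_\kappa u}*=*_{\rm cyl}\,e^{-\mu_\kappa u}\Gamma$. By \eqref{eq:Gamma} and \eqref{eq:mu}, the endomorphism $e^{-\mu_\kappa u}\Gamma^{-1}e^{\mu_\kappa u}-1$ decays. Since $*_{\rm cyl}\phi=(-1)^pdu\wedge*_M\phi$, the form $E$ has the required behaviour.
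\end{proof}

Under (A) and (B), uniqueness shows that these are the generalized eigenforms of \cite{Mu}.

\subsection{Boundary values}
Call a form $\omega$ on $X$ \emph{tame} if $\omega-\omega_\infty$ decays for some $\omega_\infty\in\Omega(M)$. Tame forms constitute a differential algebra, and they satisfy $\int_Xd\omega=\int_M\omega_\infty$.

\begin{prop}\label{prop:bv}
Let $\delta\omega=\Delta\omega=0$. Suppose that $\omega$ is the sum of a form which is bounded in the product metric and a form in $L^2_\eps$.
\begin{enumerate}
\item[(a)] $\omega\in\cS_\tau$ for every $\tau>0$.
\item[(b)] If in addition the translates of $Q\omega$ converge, as distributions, to an element of $\K_0$, then $\omega$ is tame and $\omega_\infty\in\hat\K$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $S$ denote varying small operators with gain $\gamma$. Both $\omega$ and $d\omega$ are coclosed. By \eqref{eq:rel2}, each of $\Pi_\B\omega$, $\Pi_\B d\omega$, $\hat\delta\Pi\omega$ and $\hat\delta\Pi d\omega$ therefore has the form $S\omega$. Put $y=\Pi P\omega$. From $\omega=Py+dh\omega+hd\omega$ and $h=h\Pi_\B$ we obtain
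\begin{equation}\label{eq:limit}
\omega=Py+S\omega,\qquad\hat\delta y=S\omega,\qquad\hat\delta\sd y=S\omega .
\end{equation}
Hence $Ly=S\omega$, where $L=\hat d\hat\delta+\hat\delta\sd$. The operator $L-\hat\Delta$ is translation invariant and lowering. So we can apply (F) to one weight after another, beginning with the highest. All growth orders below are chosen not to be exponents.

\emph{Step 1: $\omega\in\W_\tau$ for all $\tau>0$.} Suppose that $\omega\in\W_\tau$, and let $\tau'>\max(0,\tau-\gamma)$. Suppose that the components of $y$ of weight $>l$ lie in $\W_{\tau'}$. By (F), $y^{[l]}$ is, modulo $\W_{\tau'}$, a sum of elementary solutions with positive exponents. By \eqref{eq:limit} the same holds for $\Pi\omega^{[l]}$. A positive exponent in weight $l$ exceeds $\max(0,\eps-l)$, so the growth hypothesis excludes these solutions. Thus $y\in\W_{\tau'}$ and $\omega\in\W_{\tau'}$, and we iterate.

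\emph{Step 2: proof of (a).} Fix $\tau>0$. If $\omega\in\cS_\tau+\W_{\tau_1}$ with $\tau_1\le\tau$, then $Ly\in\cS_\tau+\W_{\tau_2}$ for $\tau_1-\gamma<\tau_2<\tau_1-\gamma/2$. By (F), Step 1 and descending induction on the weight, $y$ lies in $\cS_\tau+\W_{\tau_2}$. By \eqref{eq:limit}, so does $\omega$. Thus for every $N$ we can write $\omega=\omega'+w$ with $\omega'\in\cS_\tau$ and $w\in\W_{-N}$.

In the product metric, the coefficients of $\Delta$, their derivatives and the inverse of the ellipticity constant are $O(e^{Cu})$. So $\Delta w=-\Delta\omega'$ lies in $\cS_{\tau+C}\cap\W_{C-N}$, which is contained in $\cS_{C+1-N}$ by \eqref{eq:interp}. Hence, for $\sigma_0=C'-N$ with $C'$ independent of $N$, we have $\Delta w\in L^2_{\sigma_0}$ and $e^{\kappa u}w\in\W_{\sigma_0}$.

We know that $w\in L^2_\sigma$ for some $\sigma>\sigma_0$. Then $w\in\D_\sigma$. Lemma \ref{lem:frac} and interpolation allow us to reduce $\sigma-\sigma_0$ by a fixed factor. Iterating gives $w\in L^2_{\sigma_0+1}$. The interior elliptic estimates of order $t$ on $[u-1,u+1]\times M$ hold with constants $O(e^{C_tu})$. So for each $t$ we get $\chi w\in\bH^t$ once $N$ is large. This proves (a).

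\emph{Step 3: proof of (b).} Choose $\tau'\in(-\gamma,0)$ such that $[\tau',0)$ contains no exponent. By (K2), the forms $\Pi\hat\phi$ with $\phi\in\K$ are annihilated by $\hat\delta$ and by $\hat\delta\sd$. Suppose that we have found $\phi\in\K_{>l}$ such that the components of $y'=y-\Pi\hat\phi$ of weight $>l$ lie in $\W_{\tau'}$. By (F) and Step 1, $y'^{[l]}\in z+\W_{\tau'}$, where $z$ is a sum of elementary solutions with exponent $0$.

If $l\ne0$, then $z=\psi+du\wedge\psi'$ with $\psi,\psi'\in\K_l$. By \eqref{eq:limit}, $\hat\delta z=-2l\psi'$ lies in $\W_{\tau'}$, so $\psi'=0$. If $l=0$, then $z$ is affine in $u$ and $Q\omega\in z+\W_{\tau'}$. The hypothesis of (b) gives $z\in\K_0$. In both cases we replace $\phi$ by $\phi+z$ and pass to the next weight. In the end $\omega-\hat\phi\in\W_{\tau'}$. By (a) and \eqref{eq:interp}, this difference decays.
\end{proof}

Every $\omega\in\Hb(X)$ satisfies the hypotheses of (b). So $\omega$ is tame, and $\omega_\infty=\hat\phi$ for a unique $\phi=:b(\omega)\in\K$. It follows that $\Hb(X)$ is a complex and that $b\circ d=\dK\circ b$.

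\begin{lem}\label{lem:L2}
\begin{enumerate}
\item[(a)] $\Hz(X)=\{\omega\in\Hb(X)\mid b(\omega)\in\K_{<0}\}$.
\item[(b)] Let $\eta$ be tame, with $\eta_\infty=\hat\phi$ and $\phi\in\K_{\le0}$. If $d\eta\in\Hb(X)$, then $d\eta=0$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) A form in $\Hz(X)$ is coclosed and lies in $L^2_{-\eps}$. So it is tame by Proposition \ref{prop:bv}. Square integrability forces its boundary value to have negative weights. Conversely, let $b(\omega)\in\K_{<0}$. An elementary solution of weight $l$ and rate $\ge0$ has exponent $\ge0$, and the exponent is positive if $l<0$. But $\omega$ is bounded, and its components of weight $\ge0$ decay. So Lemma \ref{lem:lead} gives $\omega\in L^2$.

(b) Put $\xi=d\eta$. Then $b(\xi)=\dK\phi\in\K_{<0}$, so $\xi$ and $*\xi$ lie in $\Hz(X)$. Hence
\[
\|\xi\|^2=\int_M\hat\phi\wedge(*\xi)_\infty=0,
\]
because the weights of the two factors have negative sum.
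\end{proof}

\subsection{The value at $s=0$}

\begin{prop}\label{prop:zero}
For $\phi\in\K_{\ge0}$ the family $E(s,\phi)$ is holomorphic at $s=0$. We have $E(0,\phi)\in\Hb(X)$ and $b(E(0,\phi))-\phi\in\K_{\le0}$. Moreover $\int_XE(0,\phi)\wedge*\xi=0$ for all $\xi\in\Hz(X)$.
\end{prop}

\begin{proof}
Let $\phi\in\K_k$, and use the notation of \eqref{eq:E}. Let $\theta_a=\theta(u-a)$, where $\theta$ equals $1$ on $(-\infty,0]$ and $0$ on $[1,\infty)$. If $\xi$ is closed and coclosed, then
\begin{equation}\label{eq:green}
\begin{split}
(\Delta E_0,\theta_a\xi)&=\int_X\theta_a'\,\big(\iota_{\grad u}dE_0-du\wedge\delta E_0\big)\wedge*\xi\\
&=\int_X\theta_a'\,\big(\mu e^{\mu u}P\phi_\mu+\text{a decaying form}\big)\wedge*\xi .
\end{split}
\end{equation}
We draw two conclusions by letting $a\to\infty$.

First, let $\xi\in L^2_\eps$ be closed and coclosed, and let $s=0$. Then $\mu=0$, and $*\xi$ grows subexponentially by Proposition \ref{prop:bv}(a). Hence
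\begin{equation}\label{eq:F0}
(F(0),\xi)=0 .
\end{equation}

Secondly, let $\xi\in\Hz(X)$. Then $*\xi$ is tame, and the product $P\phi_\mu\wedge(*\xi)_\infty$ has no component of degree $\dim X$. So for small $s$ the integral $(E_0(s),\xi)=\int E_0(s)\wedge*\xi$ converges absolutely and is holomorphic. Moreover \eqref{eq:green} tends to zero, which gives $(F(s),\xi)=s^2(E_0(s),\xi)$. For $s>0$ we also have $s^2(v(s),\xi)=-(F(s),\xi)$. Since $\xi\in L^2_{-\eps}$, analytic continuation gives
\begin{equation}\label{eq:orth}
(E_0(s),\xi)+(v(s),\xi)=0 .
\end{equation}

Suppose that $v(s)\in\D_\eps$ has a pole of order $j\ge1$ at $0$. Put $w(s)=s^jv(s)$ and $\xi=w(0)\ne0$. For $s>0$,
\[
\|dw\|^2+\|\delta w\|^2+s^2\|w\|^2=-s^j(F(s),w(s)).
\]
The right side is $O(s^j)$, so $\xi$ is closed and coclosed. By \eqref{eq:F0} the right side is then $O(s^{j+1})$. So $\|w(s)\|$ is bounded, and $\xi\in\Hz(X)$. Multiplying \eqref{eq:orth} by $s^j$ and letting $s\to0$ gives $\|\xi\|^2=0$, a contradiction. Thus $v$ is holomorphic at $0$.

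We have $QP\phi_\mu=Q\phi_\mu=Q\phi$. So \eqref{eq:out} gives, for some $\tau>0$,
\begin{equation}\label{eq:const}
QE(s,\phi)\in e^{su}Q\phi+e^{-su}t(s)+\W_{-\tau},
\end{equation}
with holomorphic terms. Since $\delta v=-\delta E_0$ decays, Lemma \ref{lem:model} shows that $\hat\delta(e^{-su}t(s))=se^{-su}\iota_{\partial_u}t(s)$ lies in $\W_{-\tau}$, if $\tau$ is small enough. Taking $0<s<\tau$ shows that $t(s)\in\K_0$. Now Proposition \ref{prop:bv}(b) applies to $E(0,\phi)$. The form $v(0)\in L^2_\eps$ does not contribute to the boundary value in positive weights. Hence $b(E(0,\phi))-\phi\in\K_{\le0}$.
\end{proof}

\section{A Hodge-type Theorem}

\subsection{Harmonic representatives}
For $\phi\in\K_0$ put $T\phi=t(0)$, with $t$ as in \eqref{eq:const}. This is the scattering matrix at $s=0$. The part of $b(E(0,\phi))$ of weight zero is $\phi+T\phi$. Define
\[
\K_0^+=\{\beta^{[0]}\mid\beta\in\K_{\le0},\ \dK\beta=0,\ [\hat\beta]\in\im r\}.
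\]

\begin{prop}\label{prop:T}
For $\phi\in\K_0$ the form $E(0,\phi)$ is closed. The operator $T$ is the orthogonal reflection of $\K_0$ with fixed space $\K_0^+$.
\end{prop}

\begin{proof}
Closedness follows from Lemma \ref{lem:L2}(b), and it gives $\phi+T\phi\in\K_0^+$. It remains to prove that $\phi-T\phi$ is orthogonal to $\K_0^+$.

Let $\zeta=\partial_s\,dE(s,\phi)|_{s=0}$. Since $\delta dE=-s^2E$, we have $\delta\zeta=0$. By \eqref{eq:E}, $\zeta$ is the sum of a form of polynomial growth in the product metric and a form in $L^2_\eps$. By Lemmas \ref{lem:model} and \ref{lem:approx} and by \eqref{eq:out},
\[
QdE(s,\phi)\in s\,du\wedge\big(e^{su}\phi-e^{-su}t(s)\big)+\W_{-\tau}
\]
for some $\tau>0$, with holomorphic terms. Hence $Q\zeta\in du\wedge(\phi-T\phi)+\W_{-\tau}$.

Let $\beta$ be as in the definition of $\K_0^+$. Choose a closed form $\omega$ on $X$ which equals $\hat\beta$ near infinity. For large $a$,
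\[
0=(\zeta,d(\theta_a\omega))=\big\langle\Gamma\zeta,\ e^{2\kappa u}\theta_a'\,du\wedge\hat\beta\big\rangle_{\Lc}.
\]
By the choice of $\eps$, the contributions of $\Gamma-1$ and of the negative weights of $\hat\beta$ tend to zero as $a\to\infty$. The remaining term tends to $-\langle\phi-T\phi,\beta^{[0]}\rangle$.
\end{proof}

Let $\phi\in\K_k$ have degree $p$, with $k<0$. By \eqref{eq:fe} and Proposition \ref{prop:zero}, the limit
\[
\tE(\phi)=\lim_{s\to0}\mu_{-k}(s)E(s,\phi)
\]
exists. We call it the \emph{residue}. The function $\mu_{-k}$ has a simple zero in $s^2$, and it is the local parameter used in \cite{Mu}. We extend $\tE$ linearly to $\K_{<0}$. Then
\begin{equation}\label{eq:resd}
*\tE(\phi)=(-1)^p\,dE(0,*_M\phi),
\end{equation}
so $\tE(\phi)$ is closed and coclosed. Let $\cL$ be the orthogonal complement of $\dK\K_{\le0}$ in $\K_{<0}$.

\begin{prop}\label{prop:resid}
The residue $\tE(\phi)$ is square integrable if and only if $\phi\in\cL$. In this case
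\begin{equation}\label{eq:ms}
(\xi,\tE(\phi))=\langle b(\xi),\phi\rangle\qquad\text{for all }\xi\in\Hz(X).
\end{equation}
For $\psi\in\K_{>0}$, the form $E(0,\psi)$ is closed if and only if $\psi\in*_M\ker\tC$.
\end{prop}

\begin{proof}
By \eqref{eq:resd}, Proposition \ref{prop:zero} and Lemma \ref{lem:L2}(a), $\tE(\phi)$ is square integrable if and only if $\dK*_M\phi\in\K_{<0}$. This means that $\int_M\beta\wedge\dK*_M\phi=0$ for all $\beta\in\K_{\le0}$. By \eqref{eq:pair} it is equivalent to $\phi\in\cL$. Stokes' theorem gives
\[
(\xi,\tE(\phi))=\int_Xd\big(\xi\wedge E(0,*_M\phi)\big)=\int_Mb(\xi)\wedge b(E(0,*_M\phi)).
\]
Since $b(\xi)$ has negative weights, only the term $*_M\phi$ of the second factor contributes. This proves \eqref{eq:ms}. The last claim follows from \eqref{eq:resd} and $\ker\tC=\ker\tE$.
\end{proof}

\subsection{Proof of Theorem \ref{thm1}}
Let $\omega\in\Hb(X)$, and let $\phi$ be the part of $b(\omega)$ of positive weight. Then $\eta=\omega-E(0,\phi)$ satisfies $b(\eta)\in\K_{\le0}$. By Lemma \ref{lem:L2}(b), $\eta$ is closed. So $\psi=b(\eta)^{[0]}$ lies in $\K_0^+$. By Proposition \ref{prop:T} and Lemma \ref{lem:L2}(a), $\eta-\frac12E(0,\psi)\in\Hz(X)$. The parts of the boundary value of weight $\ge0$ determine $\phi$ and $\psi$. This proves the direct sum decomposition, and with it the finiteness of the dimension. Exponential convergence was shown in Proposition \ref{prop:bv}.

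\emph{Surjectivity in cohomology.} Every class has a representative $\omega$ which equals $\hat\beta$ near infinity, for some $\beta\in\K$. Let $\phi$ be the part of $\beta$ of positive weight. Lemma \ref{lem:L2}(b) applies to $\eta=\omega-E(0,\phi)$. So $\eta$ and $E(0,\phi)$ are closed, and the part $\psi$ of $\eta_\infty$ of weight zero lies in $\K_0^+$.

The closed form $\eta-\frac12E(0,\psi)$ has a boundary value of negative weights. It is cohomologous to a form which equals this boundary value near infinity, and such a form is square integrable. By the Kodaira decomposition, the latter differs from an element of $\Hz(X)$ by a smooth form in the $L^2$-closure of $d\Omega_c(X)$. This difference pairs to zero with all closed forms of compact support. So it is exact, by Poincar\'e duality. Thus the class of $\omega$ has a representative in $\Hb(X)$.

\emph{Injectivity in cohomology.} Let $\omega\in\Hb(X)$ and $\omega=d\eta_0$. On $Z$ the form $\eta_0|_{\{0\}\times M}+\int_0^u\iota_{\partial_u}\omega\,du'$ is a tame primitive of $\omega$, and it differs from $\eta_0$ by an exact form. Hence $\omega$ has a tame primitive $\eta$ on $X$. By (K3) we can subtract a form $d(\chi\alpha)$ with $\alpha\in\Omega(M)$ and arrange that $\eta_\infty=\hat\beta$. Let $\phi$ be the part of $\beta$ of positive weight. Lemma \ref{lem:L2}(b), applied to $\eta-E(0,\phi)$, gives $\omega=dE(0,\phi)\in d\Hb(X)$. \qed

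\subsection{Restriction map and proof of Theorem \ref{thm2}}
By Propositions \ref{prop:T} and \ref{prop:resid} and Lemma \ref{lem:L2}(a), the forms $\Xi(\phi)$ are closed and lie in $\Hb(X)$. By Theorem \ref{thm1}, every class of $X$ has a representative
\[
\xi+E(0,\psi)+E(0,\phi),\qquad\xi\in\Hz(X),\quad\psi\in\K_0^+,\quad\phi\in\K_{>0}.
\]
The first two terms are closed. So the third is closed, and $\phi\in*_M\ker\tC$.

Write $\xi=\xi_0+\tE(\phi')$, where $\phi'\in\im\tC$ and $\xi_0$ is orthogonal to $\tE(\cL)$. By \eqref{eq:ms}, $b(\xi_0)$ is orthogonal to $\cL$. Thus $b(\xi_0)\in\dK\K_{\le0}$, and $r[\xi_0]=0$. This proves $R^p=r[\Xi(\A^p)]$. Hence $\phi\mapsto r[\Xi(\phi)]$ maps $\A_0^p$ isomorphically onto $R^p$. Since $\ker r=H_!^p(X)$, the decomposition of $H^p(X)$ follows.

Now let $\dK=0$. Then $\K\cong H^*(M)$ and $\cL=\K_{<0}$, and \eqref{eq:ms} gives $b\circ\tE=\tC$. With respect to the three summands of $\A$, the map $b\circ\Xi$ is triangular, with diagonal entries $\tC$, $2$ and $1$. So it is injective, and $\A_0=\A$. \qed

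\begin{rem}\label{rem:ex}
In the following examples $m=1$ and $c_1=1$.

(a) Let $X=\R^4$, with the Hopf fibration $S^3\to S^2$ at infinity. Let $\vartheta$ be the standard connection form. Then $\dK\vartheta$ is a nonzero multiple of $\mathrm{vol}_{S^2}$, so $E(0,\vartheta)$ is not closed. Here $\cL=\K_{<0}$. Hence $\tE(\mathrm{vol}_{S^2})$ is a nonzero $L^2$-harmonic form. It is exact, so $\A_0\ne\A$.

(b) For $S^3\times S^1\to S^2$ the form $\vartheta$ has weight zero. Hence $\mathrm{vol}_{S^2}\notin\cL$, and its residue is not square integrable.

(c) Even under (A) and (B), eigenforms of different weights have to be combined. Let $M=T^4$ be flat, with coordinates $x,z_1,z_2,z_3$, fibered over the $x$-circle. Let $X_0=D^2\times T^3$, where the circle in direction $\partial_x+\partial_{z_1}$ bounds. Then $R^3$ is spanned by $(dz_1-dx)\wedge dz_2\wedge dz_3$, which mixes the weights $3/2$ and $1/2$. So $R^p$ need not split according to fiber degree. For this reason our $\tC$ acts on all negative weights at once, whereas the arXiv version of \cite{Mu} uses its diagonal blocks.
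\end{rem}

\subsection{A signature formula}
Let $\dim X=4l$. Let $\sign_{(2)}(X)$ be the signature of $\int_X\alpha\wedge\beta$ on $\Hz^{2l}(X)$, and let $\sign(X_0,\partial X_0)$ be its signature on $H_c^{2l}(X)$. Let $U$ be the space of all $\phi\in\K_{>0}$ of degree $2l-1$ with $\dK\phi\in\K_{<0}$. For $m=1$ the difference of the two signatures is known to be given by Dai's invariant of the Leray spectral sequence \cite{Da,Va,HHM}. The following formula holds for every tower.

\begin{prop}
$\sign_{(2)}(X)-\sign(X_0,\partial X_0)$ is the signature of the symmetric form $\int_M\phi\wedge\dK\psi$ on $U$.
\end{prop}

\begin{proof}
Let $W\subset\Hz^{2l}(X)$ consist of the harmonic projections of closed forms with compact support. If $\alpha$ is such a form and $\xi$ is its projection, then $\xi$ is cohomologous to $\alpha$, and $\int\xi\wedge\xi'=\int\alpha\wedge\xi'$ for all $\xi'\in\Hz(X)$. So the signature on $W$ is $\sign(X_0,\partial X_0)$. Moreover, the orthogonal space $W'$ of $W$ for the wedge pairing consists of the exact forms in $\Hz^{2l}(X)$. The pairing on $\Hz^{2l}(X)$ is nondegenerate, so its signature is the sum of the signatures on $W$ and $W'$.

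By Theorem \ref{thm1} and Lemma \ref{lem:L2}, $W'=dE(0,U)$. For $\phi,\psi\in U$, Stokes' theorem gives
\[
\int_XdE(0,\phi)\wedge dE(0,\psi)=\int_M(\phi+\phi')\wedge\dK(\psi+\psi'),\qquad\phi',\psi'\in\K_{\le0}.
\]
The terms containing $\phi'$ vanish for reasons of weight. So does $\int_M\phi\wedge\dK\psi'=\int_M\dK\phi\wedge\psi'$.
\end{proof}

\end{document}
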